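\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The comparison theorem for logarithmic differentials]{A short proof of the comparison theorem for logarithmic differentials on adic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a log smooth pair $(Y,\bar Y)$ over a perfect field, H\"ubner identified the global sections of the sheaf $\Omega^{n,+}$ on $\Spa(Y,\bar Y)$ with the logarithmic $n$-forms on~$\bar Y$.
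We deduce this directly from the definition of the K\"ahler seminorm, Cramer's rule, and the normality of~$\bar Y$.
The argument works over any field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cX$ be a discretely ringed adic space over a trivially valued field~$k$.
Each stalk of its sheaf of differentials~$\Omega$ carries a K\"ahler seminorm, introduced for real valuations by Temkin in \cite{Tem16}.
In \cite{Hue20} H\"ubner studies the subsheaf $\Omega^+$ of forms of seminorm at most one at every point, together with its exterior powers $\Omega^{n,+}$.
Her main result (\cite{Hue20}, Theorems~1.2 and~8.12) computes their sections in terms of logarithmic differentials.
It is a key input in Koubaa's work on purity for tame cohomology (see \cite{Kou24}).
The purpose of this article is to give a short proof of that result (see Theorem~\ref{main}):

\begin{theorem}
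Let $(Y,\bar Y)$ be a log smooth pair over a field~$k$.
For every $n\ge 0$ we have
\[
 \Omega^{n,+}(\Spa(Y,\bar Y))=\Omega^{n,\log}(Y,\bar Y)
\]
as modules of rational $n$-forms on~$\bar Y$.
\end{theorem}

As in \cite{Hue20}, the scheme $\bar Y$ may be singular, the characteristic is arbitrary, and resolution of singularities is not assumed.
We do not need the hypothesis, made there, that $k$ is perfect.

The original proof has two parts.
The first identifies $\Omega^{n,+}$ with the sheafification of a presheaf of logarithmic differentials and embeds it into~$\Omega^n$.
It rests on the torsion freeness of the logarithmic differentials of arbitrary valuation rings over~$k$, due to Gabber and Ramero (\cite{GR03}, \S~6.5).
The second part introduces unramified sheaves on a site of log smooth pairs, extends them to the adic space by a limit over all such pairs, and verifies the sheaf axiom for the extension by means of Riemann--Zariski coverings.

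Both parts can be dispensed with.
At an arbitrary point of $\Spa(Y,\bar Y)$ we only need that logarithmic forms have seminorm at most one.
The converse is needed at a single point for each prime divisor of~$\bar Y$, and there it is the identity $f\,dg=fg\cdot dg/g$ (see Section~\ref{section_stalks}).
The remaining stalks of $\Omega^+$ are never computed.
Even the injectivity of $\Omega^{n,+}\to\Omega^n$ does not require knowing them, as it is a general fact of linear algebra (see Section~\ref{section_ball}).
The proof is complete at the end of Section~\ref{section_pairs}.
Section~\ref{section_etale} extends it to log structures on the \'etale site, the convention of \cite{Kou24}.

The individual ingredients are known.
The above identity underlies the descriptions of the K\"ahler seminorm in \cite{Tem16}, \S~5 and \cite{Hue20}, Lemma~7.3.
Extension of logarithmic forms across codimension two is used in \cite{Hue20}, Lemma~8.10, and testing differential forms on discrete valuation rings is a central idea of \cite{HKK17}.
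The closest later work is that of Merici, R\"ulling, and Saito \cite{MRS26}.
They construct tame sheaves, among them tame de Rham--Witt sheaves, by imposing conditions at valuation rings, and compare them with their logarithmic counterparts when $\bar Y$ is smooth with simple normal crossings boundary.
A condition at the generic points of the boundary also appears there (\cite{MRS26}, Lemma~11.2).
Our contribution is the observation that these elementary ingredients, combined with Lemma~\ref{exterior}, already prove H\"ubner's theorem for all log smooth pairs and in all degrees.
From \cite{Hue20} we use only definitions.
In particular, its Theorem~1.1 on tame descent and sheafification is neither used nor reproved.

\section{The unit ball of the K\"ahler seminorm}\label{section_ball}

Throughout, $k$ is a field with the trivial valuation, all rings are discrete, and all differentials are relative to~$k$.

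\subsection{Local Huber pairs}

A \emph{local Huber pair} $(A,A^+)$ over $k$ consists of a local $k$-algebra $(A,\m)$ and the preimage $A^+\subseteq A$ of a valuation ring of $A/\m$ containing~$k$.
We write $|\cdot|\colon A\to\Gamma\cup\{0\}$ for the resulting valuation.
Thus $a\in A^+$ if and only if $|a|\le1$, and $a\in A^\times$ if and only if $|a|\ne0$.

The \emph{K\"ahler seminorm} $|\omega|_\Omega$ of $\omega\in\Omega_A$ is the infimum of $\max_i|f_ig_i|$ over all presentations $\omega=\sum_i f_i\,dg_i$ with $f_i,g_i\in A$ (\cite{Hue20}, Definition~7.1).
The infimum is formed among the rangers of~$\Gamma$, which are represented by elements of ordered groups containing~$\Gamma$.
We only need the unit ball, and it has a description without infima:
\begin{equation}\label{ball}
 |\omega|_\Omega\le1
 \quad\Longleftrightarrow\quad
 \omega=\sum_i f_i\,dg_i\ \text{ for some } f_i,g_i\in A \text{ with } f_ig_i\in A^+.
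\end{equation}
The implication from right to left is clear.
If there is no such presentation, all the maxima are greater than~$1$.
They are then bounded below by the element $(1,1)$ of the lexicographically ordered group $\Gamma\times\mathbb Z$, which exceeds the neutral element $(1,0)$.
Hence $|\omega|_\Omega>1$.

By \eqref{ball} the unit ball is an $A^+$-submodule of $\Omega_A$.
It contains $da$ for $a\in A^+$ and $dg/g$ for $g\in A^\times$.

The next lemma takes care of forms of higher degree.
It is well known when $A$ is a field, and the proof uses the classical device of choosing a basis of maximal determinant.

\begin{lemma}\label{exterior}
Let $(A,A^+)$ be a local Huber pair, $E$ a free $A$-module of finite rank~$r$, and $L\subseteq E$ an $A^+$-submodule containing a basis of~$E$.
Then
\[
 \textstyle\bigwedge^n_{A^+}L\longrightarrow\bigwedge^n_AE
\]
is injective for all $n\ge0$.
\end{lemma}

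\begin{proof}
Fix a basis of $E$ contained in~$L$ and use it to compute determinants.
Exterior powers commute with filtered colimits, so we may assume that $L$ is generated by a finite set $T$ containing this basis.
Choose $e_1,\dots,e_r\in T$ with $|\det(e_1,\dots,e_r)|$ maximal.
The maximum is nonzero, so the $e_i$ form a basis of~$E$.
By Cramer's rule the coordinates of $t\in T$ in this basis are
\[
 \frac{\det(e_1,\dots,e_{i-1},t,e_{i+1},\dots,e_r)}{\det(e_1,\dots,e_r)},
\]
and they lie in $A^+$ by maximality.
Therefore $L=\bigoplus_iA^+e_i$, and the map in question is a direct sum of copies of the inclusion $A^+\subseteq A$.
\end{proof}

\subsection{The unit ball on adic spaces}

Let $\cX$ be a discretely ringed adic space over $\Spa(k,k)$.
At each point $x$ the stalks $(\cO_x,\cO_x^+)$ form a local Huber pair, and $\Omega_x=\Omega_{\cO_x}$.

\begin{definition}[\cite{Hue20}, \S~7.2]
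For an open subset $\cU\subseteq\cX$ let $\Omega^+(\cU)$ consist of those $\omega\in\Omega(\cU)$ whose germs satisfy $|\omega_x|_\Omega\le1$ for all $x\in\cU$.
The condition being pointwise, $\Omega^+$ is a sheaf of $\cO^+$-modules.
We denote by $\Omega^{n,+}$ the sheaf $\bigwedge^n_{\cO^+}\Omega^+$.
\end{definition}

As in \cite{Hue20}, \S~8, these are sheaves on the topological space~$\cX$.
The stalk of $\Omega^{n,+}$ at $x$ is $\bigwedge^n_{\cO_x^+}\Omega^+_x$.

\section{Differentials on log smooth pairs}\label{section_pairs}

\subsection{Setup}\label{section_setup}

Let $Y$ be an open subscheme of a $k$-scheme~$\bar Y$.
The associated log structure $M\subseteq\cO_{\bar Y}$ is the Zariski sheaf of functions that become invertible on~$Y$.
The pair $(Y,\bar Y)$ is \emph{log smooth} if $(\bar Y,M)$ is a fine and saturated log scheme that is log smooth over $k$ with its trivial log structure.
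We fix such a pair.

We write $\Omega^{\log}$ for the sheaf of logarithmic differentials on~$\bar Y$, and $\Omega^{n,\log}(Y,\bar Y)$ for the global sections of $\Omega^{n,\log}=\bigwedge^n\Omega^{\log}$.
By construction (\cite{Kato89}, (1.7)), $\Omega^{\log}$ restricts to $\Omega_Y$ on~$Y$ and is generated by the local sections $da$ for $a\in\cO_{\bar Y}$ and $d\log m$ for $m\in M$, where $m\,d\log m=dm$.
The generators $da$ are redundant, since locally $a$ or $1+a$ is a unit.
We use three standard facts, all of which also enter the proof in \cite{Hue20}.
\begin{enumerate}
 \item[(a)] The sheaf $\Omega^{\log}$ is locally free of finite rank (\cite{Kato89}, Proposition~3.10).
 \item[(b)] The scheme $\bar Y$, which is locally of finite type over~$k$, is normal (\cite{Kato94}, Theorems~8.2 and~4.1).
 \item[(c)] A noetherian normal domain is the intersection of its localizations at the primes of height one, and these are discrete valuation rings (\cite{Mat86}, Theorems~11.2 and~11.5).
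\end{enumerate}

Both sides of the comparison theorem take disjoint unions to products.
By (b) we may therefore assume that $\bar Y$ is integral, with function field~$K$.
The subscheme $Y$ is nonempty, as otherwise $M$ would contain~$0$ and would not be a sheaf of integral monoids.
By (a) the sheaf $\Omega^{n,\log}$ is then a subsheaf of the constant sheaf~$\Omega^n_K$, and $d\log m=dm/m$.
Applying (c) to the coefficients in local bases, we obtain
\begin{equation}\label{hartogs}
 \Omega^{n,\log}(Y,\bar Y)=\bigcap_{z\in\bar Y^{(1)}}\Omega^{n,\log}_z\quad\text{in }\Omega^n_K,
\end{equation}
where $\bar Y^{(1)}$ is the set of points of codimension one.

Next we recall the space $\cY=\Spa(Y,\bar Y)$ (see \cite{Tem11}, \S~3.1 and \cite{Hue21}).
A point $x\in\cY$ consists of a point $y\in Y$, a valuation ring $V$ of~$k(y)$, and a morphism $\Spec V\to\bar Y$ extending $\Spec k(y)\to Y$.
Its \emph{support} is $s(x)=y$, and its \emph{center} $c(x)\in\bar Y$ is the image of the closed point of $\Spec V$.
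A basis of the topology is given by the sets
\[
 \{x\mid s(x)\in U,\ c(x)\in\bar U,\ |f_i(x)|\le|g(x)|\ne0\text{ for all }i\},
\]
where $\bar U\subseteq\bar Y$ and $U\subseteq Y\cap\bar U$ are affine open and $f_1,\dots,f_l,g\in\cO_Y(U)$.
The maps $s$ and $c$ are continuous, $\cO_\cY=s^{-1}\cO_Y$, and $\Omega^n_\cY=s^{-1}\Omega^n_Y$.
The stalk $\cO_x^+$ is the preimage of $V$ in $\cO_x$, so that
\[
 \cO_{\bar Y,c(x)}\subseteq\cO^+_x\subseteq\cO_x=\cO_{Y,s(x)}.
\]

Since $\Omega^n_Y$ is a subsheaf of the constant sheaf $\Omega^n_K$, so is $\Omega^n_\cY$.
Moreover, $\cY$ is irreducible, because every nonempty basic open set contains the trivial valuation of~$K$.
Consequently, for every subsheaf $\mathcal F\subseteq\Omega^n_\cY$,
\begin{equation}\label{sections}
 \mathcal F(\cY)=\bigcap_{x\in\cY}\mathcal F_x\quad\text{in }\Omega^n_K.
\end{equation}

\subsection{Comparison of stalks}\label{section_stalks}

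\begin{lemma}\label{bounded}
For every $x\in\cY$ we have $\Omega^{\log}_{c(x)}\subseteq\Omega^+_x$.
\end{lemma}

\begin{proof}
Let $m$ be a section of $M$ on an open neighborhood $\bar U$ of~$c(x)$.
It is invertible on $Y\cap\bar U$, hence in $\cO_{x'}$ for every point $x'$ of the open set $c^{-1}(\bar U)$.
By \eqref{ball} the form $dm/m$ is a section of $\Omega^+$ on $c^{-1}(\bar U)$.
Such forms generate $\Omega^{\log}_{c(x)}$ over $\cO_{\bar Y,c(x)}$, which is a subring of~$\cO_x^+$.
\end{proof}

\begin{lemma}\label{divisorial}
For every $z\in\bar Y^{(1)}$ there is a point $x\in\cY$ with $\cO^+_x=\cO_{\bar Y,z}$ and $\Omega^+_x\subseteq\Omega^{\log}_z$.
\end{lemma}

\begin{proof}
If $z\in Y$, let $x$ be the trivial valuation of~$k(z)$.
Then $\cO_x^+=\cO_x=\cO_{\bar Y,z}$ and $\Omega^+_x\subseteq\Omega_x=\Omega^{\log}_z$.

If $z\notin Y$, let $x$ be the point given by the discrete valuation ring $\cO_{\bar Y,z}$ of~$K$, so that $(\cO_x,\cO_x^+)=(K,\cO_{\bar Y,z})$.
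On a small enough neighborhood of~$z$, a nonzero element of $\cO_{\bar Y,z}$ has no zeros outside the closure of~$z$, and this closure does not meet~$Y$.
Thus $M_z=\cO_{\bar Y,z}\setminus\{0\}$, and therefore $dg/g\in\Omega^{\log}_z$ for all $g\in K^\times$.
By \eqref{ball} any $\omega\in\Omega^+_x$ is of the form $\sum_if_i\,dg_i$ with $f_i,g_i\in K$ and $f_ig_i\in\cO_{\bar Y,z}$.
Omitting the terms with $g_i=0$, we get
\[
 \omega=\sum_i f_ig_i\,\frac{dg_i}{g_i}\in\Omega^{\log}_z.\qedhere
\]
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{main}
Let $(Y,\bar Y)$ be a log smooth pair over a field $k$ and let $n\ge0$.
Then $\Omega^{n,+}\to\Omega^n$ is injective on $\Spa(Y,\bar Y)$, and it identifies
\[
 \Omega^{n,+}(\Spa(Y,\bar Y))=\Omega^{n,\log}(Y,\bar Y).
\]
\end{theorem}

\begin{proof}
We keep the reduction and the notation of Section~\ref{section_setup}.
For $x\in\cY$ the module $\Omega_x=\Omega^{\log}_{s(x)}$ is a localization of the free module $\Omega^{\log}_{c(x)}$.
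So $\Omega^+_x$ contains a basis of $\Omega_x$ by Lemma~\ref{bounded}.
By Lemma~\ref{exterior}, $\Omega^{n,+}$ is a subsheaf of~$\Omega^n$.
Its stalk at $x$ is the $\cO_x^+$-span in $\Omega^n_K$ of the $n$-fold wedge products of elements of~$\Omega_x^+$.
Hence the inclusions of Lemmas~\ref{bounded} and~\ref{divisorial} carry over to $n$-forms and give
\[
 \Omega^{n,\log}(Y,\bar Y)
 \ \subseteq\ \bigcap_{x\in\cY}\Omega^{n,+}_x
 \ \subseteq\ \bigcap_{z\in\bar Y^{(1)}}\Omega^{n,\log}_z .
\]
The outer terms agree by \eqref{hartogs}, and the middle term is $\Omega^{n,+}(\cY)$ by \eqref{sections}.
\end{proof}

Being an equality of modules of rational forms, the identification commutes with restrictions.
It therefore also gives the isomorphism of sheaves $\Omega^{n,\log}\cong\ell_*\Omega^{n,+}$ on the site of log smooth pairs considered in \cite{Hue20}, \S~8.1.

The following example shows that the torsion freeness used in \cite{Hue20} fails in the generality of Theorem~\ref{main}.

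\begin{example}
Let $k$ have characteristic $p>0$, let $a\in k\setminus k^p$, and put $\pi=T^p-a$.
The discrete valuation ring $V=k[T]_{(\pi)}$ is the stalk of $\cO^+$ at a point of $\Spa(\mathbb A^1_k,\mathbb A^1_k)$.
As $d\pi=0$, the module of logarithmic differentials of $(V\setminus\{0\}\to V)$ is
\[
 (V\,dT\oplus V\,d\log\pi)/(\pi\,d\log\pi)\cong V\oplus V/\pi V,
\]
which does not embed into $\Omega_{k(T)}$.
\end{example}

\section{\'Etale log structures}\label{section_etale}

One can also define $M$ on the \'etale site of~$\bar Y$.
Log smooth pairs then include, for instance, normal crossings boundaries that are not simple.
Facts (a) and (b) remain valid, and the vector bundle $\Omega^{\log}$ still contains $dm/m$ for every Zariski local section $m$ of~$M$.
The only difference is that $\Omega^{\log}$ is now generated by forms $dm/m$ merely \'etale locally.
Generation was used only in Lemma~\ref{bounded}, so the next lemma extends Theorem~\ref{main} to this setting.

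We need one more standard fact (\cite{Stacks}, Tag~0ASJ).
If $V$ is a valuation ring, the localization of an \'etale $V$-algebra at a prime over the maximal ideal of $V$ is a valuation ring with the same value group as~$V$.

\begin{lemma}
Suppose that $(Y,\bar Y)$ is log smooth for the \'etale log structure.
Then $\Omega^{\log}_{c(x)}\subseteq\Omega^+_x$ for every $x\in\cY$.
\end{lemma}

\begin{proof}
Since $c$ is continuous, it suffices to show that $|\omega_x|_\Omega\le1$ for all $x\in\cY$ and all $\omega\in\Omega^{\log}_{c(x)}$.
Put $(A,A^+)=(\cO_x,\cO^+_x)$.
Let $\m$ be the maximal ideal of~$A$ and $L\subseteq\Omega_A$ the unit ball.
On some \'etale neighborhood $W$ of $c(x)$, the form $\omega$ is an $\cO(W)$-linear combination of forms $dm/m$ with $m\in M(W)$.
Let $B^+$ be the local ring of $W\times_{\bar Y}\Spec A^+$ at a point over the closed point of $\Spec A^+$, and set $B=A\otimes_{A^+}B^+$.
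The ring $B^+$ is essentially \'etale and faithfully flat over~$A^+$.
Hence $L'=L\otimes_{A^+}B^+$ is a submodule of $\Omega_A\otimes_{A^+}B^+=\Omega_B$ whose preimage in $\Omega_A$ is~$L$.
It remains to check that $dm/m\in L'$ for $m\in M(W)$.

The image of $m$ in $B$ is a unit because $\Spec A$ maps to~$Y$.
As $\m B\ne B$, its image in $B^+/\m B^+$ is nonzero.
The latter ring is a valuation ring with the same value group as $A^+/\m$.
So $m\equiv gu$ modulo $\m B^+$ for some $g\in A^+\setminus\m$ and $u\in(B^+)^\times$.
Since $\m=g\m$, we can change $u$ by an element of $\m B^+$ to achieve $m=gu$, and $u$ remains a unit.
Then
\[
 \frac{dm}{m}=\frac{dg}{g}+u^{-1}du.
\]
The first summand lies in~$L$.
The second lies in $L'$ because $\Omega_{B^+}=\Omega_{A^+}\otimes_{A^+}B^+$ and $da\in L$ for all $a\in A^+$.
\end{proof}

\end{document}
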